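\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\def\P{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bz}{{\mathbf z}}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Linear sections and syzygies of secant varieties]{Special linear sections and the last linear syzygies of higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S^q(X)$ be the $q$-secant variety of an arbitrary nondegenerate projective variety $X$, and let $e$ be its codimension. Choe and Kwak extended the first two parts of Green's $K_{p,1}$ theorem to $S^q(X)$. We establish the third part. For $e\ge3$, the group $K_{e-1,q}(S^q(X))$ is nonzero if and only if $S^q(X)$ is of minimal degree, is del Pezzo, or is a divisor in a determinantal scheme of one of two explicit types. The main tool is the section of $S^q(X)$ by the span of $e+q$ general points of $X$. We also disprove the second generalized Bronowski conjecture of Choe and Kwak, and prove it whenever the image of the tangential projection is smooth.
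\end{abstract}

\keywords{higher secant varieties, graded Betti numbers, linear sections, del Pezzo varieties}
\subjclass[2020]{Primary: 14N07; Secondary: 13D02, 14N05}
\maketitle
\tableofcontents

\section{Introduction}

We work over $\CC$. Let $X\subset\P^r$ be a nondegenerate, irreducible and reduced projective variety with arbitrary singularities, and let $R$ be the coordinate ring of $\P^r$. The \emph{$q$-secant variety} $Y=S^q(X)$ is the closure of the union of the spans of $q$ points of $X$. We write $e$ for its codimension and put
\[
K_{p,j}(Y)=\Tor^R_p(R/I_Y,\CC)_{p+j},\qquad \beta_{p,j}(Y)=\dim K_{p,j}(Y).
\]
No form of degree $q$ vanishes on $Y$, so the first row of the Betti table that can contain equations is the $q$-th one (Figure \ref{fig}).

\begin{figure}[htb]
\[
\begin{array}{c|cccccccc}
 &0&1&\cdots&e-2&e-1&e&e+1&\cdots\\ \hline
0&1&0&\cdots&0&0&0&0&\cdots\\
q&0&\beta_{1,q}&\cdots&\beta_{e-2,q}&\boxed{\beta_{e-1,q}}&\beta_{e,q}&0&\cdots
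\end{array}
\]
\caption{The linear strand of $S^q(X)$. The rows between $0$ and $q$ are zero. We determine the boxed entry.}
\label{fig}
\end{figure}

For $q=1$, the end of this row is described by Green's $K_{p,1}$ theorem \cite{G}, completed by Nagel--Pitteloud \cite{NP} and Brodmann--Schenzel \cite{BS} (see also \cite{KMP}). It has three parts. First, $K_{p,1}(X)=0$ for $p>e$. Second, $K_{e,1}(X)\ne0$ exactly for varieties of minimal degree. Third, for $e\ge3$, the remaining varieties with $K_{e-1,1}(X)\neq0$ are the divisors in varieties of minimal degree and the del Pezzo varieties, that is, the arithmetically Cohen--Macaulay (ACM) varieties of degree $e+2$.

For arbitrary $q$, Ciliberto and Russo \cite{CR} proved that $\deg Y\ge\binom{e+q}{q}$, and $Y$ is said to be \emph{of minimal degree} if equality holds. Choe and Kwak \cite{CK1} showed that the next possible degree is $d=\binom{e+q}{q}+\binom{e+q-1}{q-1}$. They call $Y$ \emph{del Pezzo} if it has this degree and the largest possible sectional genus, $(q-1)d+1$. They proved that $K_{p,q}(Y)=0$ for $p>e$, and that $K_{e,q}(Y)\neq0$ exactly when $Y$ is of minimal degree \cite[Theorem 1.6]{CK1}. For smooth curves of large degree, the length of the strand is known from \cite{CKP}. For arbitrary $X$ and $q\geq2$, these results leave the third part of Green's theorem without a counterpart. Our first aim is to supply it.

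\medskip
{\bf Persistent equations\quad} The following invariant links the syzygies of $Y$ to its linear sections.

\begin{Def}
Let $e\ge2$, and let $X_\bz$ be the projection of $X$ from general points $\bz=(z_1,\dots,z_{e-2})$ of $X$, so that $S^q(X_\bz)$ has codimension two. We call the forms of degree $q+1$ vanishing on $S^q(X_\bz)$ \emph{persistent equations}, and we denote the dimension of their space by $c_q(X)$.
\end{Def}

For $q=1$, the inequality $c_1(X)\ge1$ says that the quadratic persistence of $X$ is at least $e-1$. That condition is studied in \cite{BSSV,HJP}.

\begin{Ex}\label{ex:matrix}
A matrix of linear forms is \emph{$1$-generic} if no invertible row and column operations produce a zero entry. Let $M$ be a $1$-generic matrix of rank at most one on $X$. As in \cite{CK2}, we call $M$
\begin{itemize}
\item[(a)] a \emph{$(p,q)$-scroll matrix} of $X$ if it has size $(q+1)\times(p+q)$;
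\item[(b)] a \emph{$q$-Veronese matrix} of $X$ if it is symmetric of size $q+2$.
\end{itemize}
The $(q+1)$-minors of $M$ vanish on $Y$. After column operations, an $(e-1,q)$-scroll matrix has $q+1$ columns vanishing at $z_1,\dots,z_{e-2}$. Their determinant is a nonzero persistent equation.
\end{Ex}

{\bf Main results\quad} Our first theorem completes the $K_{p,1}$ theorem for secant varieties.

\begin{Thm}[Theorem \ref{main}]\label{A}
Let $q\ge1$ and $e\ge3$. The following are equivalent:
\begin{itemize}
\item[(a)] $K_{e-1,q}(S^q(X))\ne0$;
\item[(b)] $c_q(X)\ge1$;
\item[(c)] one of the following holds:
\begin{itemize}
\item[(i)] $S^q(X)$ is of minimal degree or del Pezzo;
\item[(ii)] $X$ has an $(e-1,q)$-scroll matrix;
\item[(iii)] $e=4$ and $X$ has a $q$-Veronese matrix.
\end{itemize}
\end{itemize}
\end{Thm}

In cases (ii) and (iii), $S^q(X)$ has codimension one in the ACM scheme defined by the $(q+1)$-minors. The Betti number itself can take only four values.

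\begin{Coro}[Corollary \ref{betti}]
Let $e\ge3$ and $\beta=\binom{e+q-2}{q}$. Then
\[
\beta_{e-1,q}(S^q(X))\in\Big\{\,0,\ \ \beta,\ \ (e+q)\beta-q\tbinom{e+q-1}{q+1},\ \ (e+q)\beta\,\Big\}.
\]
\end{Coro}

Our second aim is to recognize del Pezzo secant varieties from tangential projections. Let $\tau:X\dashrightarrow X^{(q-1)}$ be the projection from the span of $q-1$ general tangent spaces. Call $X$ \emph{$q$-identifiable} if a general point of $S^q(X)$ lies on a unique $(q-1)$-plane spanned by $q$ points of $X$. The \emph{generalized Bronowski conjecture II} of \cite{CK1} asserts:
\begin{quote}
If $\tau$ is birational onto a del Pezzo variety of codimension at least two, then $S^q(X)$ is del Pezzo and $X$ is $q$-identifiable.
\end{quote}
Choe and Kwak proved this for curves. They also showed that the del Pezzo property ascends from $q-1$ to $q$ when $q\ge3$ \cite[Theorem 1.7]{CK1}. That theorem does not cover the first step, from $q=1$ to $q=2$.

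\begin{Thm}[Theorem \ref{bron} and Example \ref{counter}]\label{B}
Let $q\ge2$ and $e\ge2$.
\begin{itemize}
\item[(a)] If $X^{(q-1)}$ is a smooth del Pezzo variety, or a cone over one, then $S^q(X)$ is del Pezzo.
\item[(b)] The generalized Bronowski conjecture II holds if $X^{(q-1)}$ is smooth.
\item[(c)] Without the smoothness assumption, it fails for every pair $(q,e)$.
\end{itemize}
\end{Thm}

In (c) it is identifiability that fails. The example adapts the idea with which Massarenti and Mella \cite{MM} disproved Bronowski's original conjecture. We do not decide whether (a) holds for all singular del Pezzo varieties.

Section \ref{sec:review} collects the results that we quote. In Section \ref{sec:section} we cut $Y$ with the span of $e+q$ general points of $X$. On this span the persistent equations become linear once the coordinates are inverted, and we compute the rank of the resulting linear equations. In Section \ref{sec:main} we interpret this rank as a system of Pl\"ucker relations and prove Theorem \ref{A}. Section \ref{sec:bron} proves Theorem \ref{B}.

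\section{Higher secant varieties: A brief review}\label{sec:review}

{\bf Convention\quad} We use the following notation.
\begin{itemize}
\item (Points) $\P^r$ is the space of lines in a vector space $U$. A point and a vector representing it are denoted by the same letter. We write $\widehat X\subset U$ for the affine cone and $T_x\subset U$ for its tangent space at $x$.
\item (Generality) General points are general with respect to all data chosen before them; they may be taken very general. Since $X$ spans $U$, a nonzero multilinear form is nonzero at a general tuple of points of $X$. Likewise, the values at $d$ general points are coordinates on any given $d$-dimensional space of linear forms.
\item (Forms) We identify forms with symmetric multilinear maps, and set $W_q(X)=(I_Y)_{q+1}$. Determinants of vectors are written $[v_0,\dots,v_m]$.
\item (Projections) $X_\bz$ is the projection of $X$ from the points $\bz$, and $X^x$ is its projection from $T_x$. Their equations are regarded as forms on $U$.
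\item (Terracini's lemma) For general $\bx=(x_1,\dots,x_q)$, the conormal space of $Y$ at a general point of $\langle\bx\rangle$ is
\[N_\bx=(T_{x_1}+\dots+T_{x_q})^\perp\subset U^*,\]
of dimension $e$. Hence, for general $x,z\in X$, the varieties $S^{q-1}(X^x)$ and $S^q(X_z)$ have codimension $e$ and $e-1$ respectively.
\end{itemize}

\begin{Thm}[{\cite[Theorem 4.2]{CR}; \cite[\S1, Theorems 1.1, 1.2, 1.4, 1.7]{CK1}}]\label{CK}
Let $e\ge2$, and let $x,z\in X$ be general.
\begin{itemize}
\item[(a)] If $Y$ is not of minimal degree, then $\deg Y\ge\binom{e+q}{q}+\binom{e+q-1}{q-1}$.
\item[(b)] Let $1\le p\le e-1$. Then $Y$ is of minimal degree, respectively del Pezzo, if and only if $\beta_{p,q}(Y)$ equals
\[
\tbinom{p+q-1}{q}\tbinom{e+q}{p+q},\quad\text{respectively}\quad
\tbinom{p+q-1}{q}\tbinom{e+q}{p+q}-\tbinom{e+q-p-1}{q-1}\tbinom{e+q-1}{e+q-p}.
\]
\item[(c)] For $e\ge3$, $Y$ is of minimal degree (respectively del Pezzo) if and only if $S^q(X_z)$ is.
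\item[(d)] For $q\ge2$, $Y$ is of minimal degree if and only if $S^{q-1}(X^x)$ is. For $q\ge3$, if $S^{q-1}(X^x)$ is del Pezzo, then so is $Y$.
\end{itemize}
\end{Thm}

\begin{Thm}[{\cite{Ei,J}; see \cite[\S3]{CK2}}]\label{EN}
The $(q+1)$-minors of a $(p,q)$-scroll matrix generate a Cohen--Macaulay ideal $J$ of codimension $p$ with a linear resolution. The same holds for a $q$-Veronese matrix, with $p=3$. In particular, $\dim J_{q+1}=\binom{p+q}{q+1}$ and $\beta_{p,q}(R/J)=\binom{p+q-1}{q}$.
\end{Thm}

\begin{Thm}[{\cite{BS}; see \cite[\S2]{KMP}}]\label{BS}
A nondegenerate variety of codimension $e\ge3$ and degree $e+2$ which is not ACM lies on a rational normal scroll of codimension $e-1$.
\end{Thm}

The next lemma is standard, and we use it without further mention.

\begin{Lem}
A form $F$ of degree $q+1$ lies in $W_q(X)$ if and only if $F(x,x,\cdot,\dots,\cdot)=0$ for all $x\in X$. In that case:
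\begin{itemize}
\item[(a)] $F(\bx,\cdot)\in N_\bx$ for a general $q$-tuple $\bx$;
\item[(b)] $F(x,\cdot,\dots,\cdot)\in W_{q-1}(X^x)$ for general $x$, if $q\ge2$;
\item[(c)] $F\in W_q(X_\bz)$ if and only if $F(z_i,\cdot,\dots,\cdot)=0$ for all $i$.
\end{itemize}
\end{Lem}

\begin{proof}
Expand $F$ at $s_1x_1+\dots+s_qx_q$. It vanishes on $Y$ if and only if it vanishes on all $(q+1)$-tuples of points of $X$ with a repeated entry. As $X$ spans $U$, this gives the criterion. Differentiating in $x$ gives $F(x,t,\cdot,\dots,\cdot)=0$ for $t\in T_x$. Statements (a)--(c) follow.
\end{proof}

\section{Persistent equations and the structure of special linear sections}\label{sec:section}

We first relate $c_q(X)$ to the degree and the syzygies of $Y$. Part (b) below is a form of the classical projection of syzygies (cf.\ \cite{Eh}).

\begin{Prop}\label{pers}
Let $e\ge2$.
\begin{itemize}
\item[(a)] If $Y$ is of minimal degree, then $c_q(X)=q+2$. If $Y$ is del Pezzo, then $c_q(X)=2$. Otherwise $c_q(X)\le1$.
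\item[(b)] If $e\geq3$ and $K_{e-1,q}(Y)\ne0$, then $c_q(X)\ge1$.
\end{itemize}
\end{Prop}

\begin{proof}
(a) By Theorem \ref{CK}(c) we may assume $e=2$. The two values come from Theorem \ref{CK}(b). Suppose that $Y$ is not of minimal degree and has two independent equations of degree $q+1$. They are irreducible, since $I_Y$ is prime and has no element of smaller degree. Theorem \ref{CK}(a) gives $\deg Y\ge(q+1)^2$, so $Y$ is their complete intersection. Thus $\beta_{1,q}(Y)=2$ and $Y$ is del Pezzo.

(b) Since $(I_Y)_q=0$, the Koszul complex identifies $K_{e-1,q}(Y)$ with the space of alternating multilinear maps $\omega:U^{e-2}\to W_q(X)$ satisfying
\begin{equation}\label{koszul}
\omega(u,z_2,\dots,z_{e-2})(u,\dots,u)=0\quad\text{for all } u,z_2,\dots,z_{e-2}\in U.
\end{equation}
Take all $z_i$ in $X$, replace $u$ by $u+sz_1$, and extract the coefficient of $s^2$. Elements of $W_q(X)$ vanish when two arguments equal $z_1$, so we obtain $\omega(\bz)(z_1,u,\dots,u)=0$. The same holds for every $z_i$. Therefore
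\begin{equation}\label{cone}
\omega(\bz)\in W_q(X_\bz).
\end{equation}
If $\omega\ne0$, then $\omega(\bz)\ne0$ for general $\bz$.
\end{proof}

The essential case is therefore $e\ge3$ and $c_q(X)=1$. In this case let $F_\bz$ denote a generator of $W_q(X_\bz)$. Put $n=e+q$, choose general points $x_1,\dots,x_n\in X$, and let $\Lambda\cong\P^{n-1}$ be their span, with coordinates $s_1,\dots,s_n$. For $J\subset\{1,\dots,n\}$, write $x_J$ for the corresponding subtuple.

For a subset $I$ of size $q+2$, let $F_I=F_\bz$, where $\bz$ consists of the $e-2$ points $x_j$ with $j\notin I$. The restriction of $F_I$ to $\Lambda$ involves only squarefree monomials in the $s_i$ with $i\in I$. Hence
\begin{equation}\label{ell}
F_I|_\Lambda=(q+1)!\,\Big(\prod_{i\in I}s_i\Big)\,\ell_I(s_1^{-1},\dots,s_n^{-1}),
\qquad \ell_I(u)=\sum_{i\in I}F_I(x_{I\setminus i})\,u_i .
\end{equation}
All $q+2$ coefficients of $\ell_I$ are nonzero, by generality. Let $L\subset\CC^n$ be the common zero space of the $\ell_I$. Let $L^{-1}\subset\Lambda$ be the set of points $\sum x_i/u_i$ with $u\in L\cap(\CC^*)^n$, and let $\Delta$ be the union of the planes $\langle x_J\rangle$ with $|J|=q$.

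\begin{Lem}\label{L}
Let $e\ge3$ and $c_q(X)=1$.
\begin{itemize}
\item[(a)] The common zero set of the $F_I$ in $\Lambda$ is $\Delta\cup L^{-1}$.
\item[(b)] $L$ meets $(\CC^*)^n$, and $q\le\dim L\le q+1$.
\item[(c)] For each fixed $i$, the forms $\ell_I$ with $i\in I$ already define $L$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Suppose a point has $q+1$ nonzero coordinates and a zero coordinate. Let $I$ consist of these $q+2$ indices. Exactly one term of $F_I$ is nonzero at the point. All other points lie in $\Delta$ or have no zero coordinate, and \eqref{ell} applies to the latter.

(b) We have $\Delta\subset Y\cap\Lambda$. For $|J|=q$, the values at the other $e$ points are coordinates on $N_{x_J}$. So $Y$ and $\Lambda$ meet transversally at a general point of $\langle x_J\rangle$. If $Y\cap\Lambda=\Delta$ as sets, B\'ezout's theorem gives $\deg Y=\binom{n}{q}$, contrary to Proposition \ref{pers}(a). Thus $Y\cap\Lambda$ has a component outside $\Delta$. Its dimension is at least $q-1$. By (a), $L^{-1}$ is nonempty and $\dim L\ge q$.

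If $|J|=q+1$, the equations $\ell_I=0$ with $I\supset J$ express the remaining coordinates in terms of those indexed by $J$. They define a space $L_J\supset L$ of dimension $q+1$.

(c) Let $L_i\supset L$ be the zero space of the $\ell_I$ with $i\in I$. Its dimension is $q$ or $q+1$, and by symmetry it does not depend on $i$. If it is $q$, then $L_i=L$. Otherwise, given $i$ and $j$, choose $J$ of size $q+1$ containing both. Then $L_i=L_J=L_j$. So all the $L_i$ equal their intersection, which is $L$.
\end{proof}

To exclude $\dim L=q$ we need a way to construct cubics. Suppose that $q=e=2$ and that $X^x$ is del Pezzo for general $x$. Then $X^x$ is the complete intersection of the pencil $\cQ_x=W_1(X^x)$. For general $x,y$, the map
\[
\cQ_x\to N_{x,y},\qquad Q\mapsto Q(y,\cdot),
\]
is an isomorphism. We can therefore define isomorphisms $g_{xy}:\cQ_x\to\cQ_y$ by
\begin{equation}\label{g}
(g_{xy}Q)(x,\cdot)=Q(y,\cdot).
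\end{equation}

\begin{Lem}[Gluing of pencils]\label{glue}
In this situation, suppose that $g_{yw}\,g_{xy}=g_{xw}$ for general $x,y,w\in\widehat X$. Then $\dim W_2(X)\ge2$.
\end{Lem}

\begin{proof}
Fix a general $o\in\widehat X$ and $Q\in\cQ_o$, and put $Q_x=g_{ox}Q$. The hypothesis gives $Q_x(y,\cdot)=Q_y(x,\cdot)$ for general $x,y$. Letting $y$ run through a basis of $U$ consisting of general points of $\widehat X$, we see that $x\mapsto Q_x$ extends to a linear map on $U$.

The trilinear form $G(x,u,v)=Q_x(u,v)$ is symmetric in its first two and in its last two arguments, so it is a cubic. We have $G(x,x,\cdot)=0$ on $\widehat X$, so $G\in W_2(X)$. Finally $G(o,y,\cdot)=Q_y(o,\cdot)=Q(y,\cdot)$, so the linear map $Q\mapsto G$ is injective.
\end{proof}

The next proposition is the central step in the proof of Theorem \ref{A}.

\begin{Prop}\label{key}
If $e\ge3$ and $c_q(X)=1$, then $\dim L=q+1$.
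\end{Prop}

\begin{proof}
We use induction on $q$.

Let $q=1$ and suppose that $\dim L=1$. Here $\Lambda$ is a general $e$-plane, so Lemma \ref{L}(a) gives $\deg X\le e+2$. By Proposition \ref{pers}(a), $X$ has degree $e+2$ and is not ACM. By Theorem \ref{BS} it lies on a scroll $Z$ of codimension $e-1$. Example \ref{ex:matrix} shows that every $F_\bz$ is a minor of the matrix defining $Z$, after column operations. So all the $F_I$ vanish on $Z\cap\Lambda$, which has positive dimension. This contradicts Lemma \ref{L}(a).

Let $q\ge2$. The form $F_\bz(x_1,\cdot,\dots,\cdot)$ shows that $c_{q-1}(X^{x_1})\ge1$. Suppose that equality holds. Setting $u_1=0$ in the $\ell_I$ with $1\in I$ then gives the forms \eqref{ell} for $X^{x_1}$ and the points $x_2,\dots,x_n$. By Lemma \ref{L}(c) and induction, $L\cap\{u_1=0\}$ has dimension $q$. Since $L$ meets $(\CC^*)^n$, we get $\dim L=q+1$.

Suppose instead that $c_{q-1}(X^{x_1})\ge2$. As $c_q(X)=1$, Proposition \ref{pers}(a) and Theorem \ref{CK}(d) leave one possibility: $q=2$ and $X^{x_1}$ is del Pezzo. We assume $\dim L=2$ and derive a contradiction.

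For each $i$, the images of the $x_j$ with $j\ne i$ span a general $e$-plane in the ambient space of $X^{x_i}$. This plane meets $X^{x_i}$ in $e+2$ points in linearly general position. Write the additional point as
\[
p_i=\sum_{j\ne i}x_j/v^i_j\pmod{T_{x_i}},\qquad v^i_j\in\CC^*,
\]
and put $v^i_i=0$. For $i\in I$, the quadric $F_I(x_i,\cdot,\cdot)$ vanishes at $p_i$, which says that $\ell_I(v^i)=0$. By Lemma \ref{L}(c), $v^i\in L$. The first four coordinates of $v^1$ and $v^2$ form independent vectors, so
\[
P=\{\gamma\in\CC^4:\ \gamma_1u_1+\dots+\gamma_4u_4=0\text{ on }L\}
\]
has dimension two.

Let $X'$ be the projection of $X$ from the $e-2$ points $x_5,\dots,x_n$. Its general tangential projection is del Pezzo of codimension two. From here on, $\cQ$, $N$ and $g$ refer to $X'$. Let $\{i,j,k,l\}=\{1,2,3,4\}$. Every $Q\in\cQ_{x_i}$ vanishes at $p_i$, so
\[
Q(x_k,x_l)\,v^i_j+Q(x_j,x_l)\,v^i_k+Q(x_j,x_k)\,v^i_l=0.
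\]
These three values of $Q$ determine $Q(x_j,\cdot)\in N_{x_i,x_j}$, and hence $Q$. As $\dim\cQ_{x_i}=2$, every triple of values satisfying the equation occurs.

Thus each $\gamma\in P$ determines a unique $Q_i\in\cQ_{x_i}$ such that $Q_i(x_j,x_k)=\gamma_l$ for all orderings $(j,k,l)$ of the other indices. The map $\gamma\mapsto Q_i$ is injective, because $u_i$ does not vanish on $L$, so it is bijective. The elements $Q_i(x_j,\cdot)$ and $Q_j(x_i,\cdot)$ of $N_{x_i,x_j}$ agree at $x_k$ and $x_l$. They are therefore equal, that is, $g_{x_ix_j}Q_i=Q_j$.

It follows that $g_{x_2x_3}g_{x_1x_2}=g_{x_1x_3}$. Lemma \ref{glue} now gives $c_2(X)=\dim W_2(X')\ge2$, a contradiction.
\end{proof}

\section{Determinantal equations and the last linear syzygies}\label{sec:main}

We construct the matrix first in codimension three. When $c_q(X)=1$, let $W'\subset W_q(X)$ be the span of the $F_\bz$ for general $\bz$. By irreducibility, any dense set of such tuples gives the same span.

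\begin{Prop}\label{three}
Let $e=3$ and $c_q(X)=1$. Choose a rational map $b:\widehat X\dashrightarrow W'$ such that $b(z)$ generates $W_q(X_z)$. Then $\dim W'=q+2$, and there is a rational map $a:\widehat X\dashrightarrow\CC^{q+1}$ with
\begin{equation}\label{ab}
F(y_0,\dots,y_q)=[a(y_0),\dots,a(y_q)]\cdot[b(y_0),\dots,b(y_q),F]
\end{equation}
for all $F\in W'$ and general $y_i\in\widehat X$. Moreover, $a\otimes b$ is the restriction to $\widehat X$ of a $(2,q)$-scroll matrix.
\end{Prop}

\begin{proof}
\emph{Step 1: the dimension of $W'$.} Here $n=q+3$, and by Proposition \ref{key} the $\ell_I$ span a space of dimension two. Name the $n$ points $\bx,z_1,z_2,z_3$, and put $f_{ij}=F_{z_i}(\bx,z_j)$, so that $f_{ii}=0$. Take the three $\ell_I$ belonging to the $F_{z_i}$, and set the $q$ coordinates corresponding to $\bx$ equal to zero. The resulting $3\times3$ matrix has determinant
\[
f_{13}f_{21}f_{32}+f_{12}f_{23}f_{31}=\det(f_{ij}),
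\]
which must vanish. So the three forms $F_{z_i}(\bx,\cdot)\in N_\bx$ are dependent. The first two have independent pairs of values at $z_1,z_2$. Letting $z_3$ vary, we conclude that for $F\in W'$,
\[
F(\bx,z_1)=F(\bx,z_2)=0\quad\Longrightarrow\quad F(\bx,\cdot)=0.
\]

Now let $F\in W'$ vanish on all $(q+1)$-subsets of a general set of $q+2$ points. The implication shows that this property survives when one point is replaced by a new general point. After replacing all the points we find $F=0$. Hence $\dim W'\le q+2$. On the other hand, for general $y_0,\dots,y_{q+1}$, the form $b(y_i)$ is nonzero on exactly one $(q+1)$-subset, the one omitting $y_i$. So these $q+2$ forms are a basis of $W'$.

\emph{Step 2: the map $a$.} The functional $F\mapsto F(y_0,\dots,y_q)$ on $W'$ kills $b(y_0),\dots,b(y_q)$. Therefore
\[
F(y_0,\dots,y_q)=\alpha(y_0,\dots,y_q)\,[b(y_0),\dots,b(y_q),F]
\]
for a nonzero alternating rational function $\alpha$. Let $A\in\bigwedge^{q+1}\CC^n$ have coordinates $\alpha(x_J)$, and make the invertible substitution
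\[
w_j=(-1)^j\,[b(x_1),\dots,\widehat{b(x_j)},\dots,b(x_n)]\,u_j.
\]
Up to nonzero factors, the $\ell_I$ become the coordinates of $w\wedge A$. By Proposition \ref{key}, the equation $w\wedge A=0$ has $q+1$ independent solutions, so $A$ is decomposable. Hence $\alpha$ satisfies the three-term Pl\"ucker relations
\[
\alpha(S,y,y')\,\alpha(S,o,o')=\alpha(S,y,o)\,\alpha(S,y',o')-\alpha(S,y,o')\,\alpha(S,y',o),
\]
where $S$ is a $(q-1)$-tuple.

Fix general $o_0,\dots,o_q$, and let $a_i(y)$ be the value of $\alpha$ at $(o_0,\dots,o_q)$ with $o_i$ replaced by $y$, divided by $\alpha(o_0,\dots,o_q)$. The functions
\[
\alpha(y_0,\dots,y_q)\quad\text{and}\quad\alpha(o_0,\dots,o_q)\,[a(y_0),\dots,a(y_q)]
\]
agree on tuples obtained from $(o_0,\dots,o_q)$ by replacing at most one entry. Both satisfy the relations above. Induction on the number of replaced entries, with $o,o'$ two of the omitted $o_i$, shows that they agree everywhere. Rescaling $a$ gives \eqref{ab}.

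\emph{Step 3: linearity.} Let $\widetilde U\subset U\oplus(\CC^{q+1}\otimes W')$ be the span of the vectors $(y,a(y)\otimes b(y))$. Let $\pi:\widetilde U\to U$ be the first projection. The second projection is a $(q+1)\times(q+2)$ matrix $M$ of linear forms on $\widetilde U$.

By the Cauchy--Binet formula and \eqref{ab}, the signed maximal minors $G_j$ of $M$ are the pullbacks under $\pi$ of a basis of $W'$. Differentiate the identity $\sum_jM_{ij}G_j=0$ along $t\in\ker\pi$. This gives $\sum_jM_{ij}(t)G_j=0$, and so $M(t)=0$. Thus $M$ is defined on $U$.

The components of $a$ are linearly independent, as are those of $b$. Since $X$ is irreducible, a product of nonzero combinations of them is nonzero. So $M$ is $1$-generic.
\end{proof}

For nondegenerate rational maps $f,f':X\dashrightarrow\P^m$, write $f\cong f'$ if they differ by an automorphism of $\P^m$. For a general tuple $\bx$, let $f/\bx$ be $f$ followed by the projection from the images of the points $\bx$. We use the same notation for vector-valued lifts. Note that two nonconstant maps to $\P^1$ are equivalent if and only if they give the same cross-ratio at four general points.

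\begin{Lem}\label{unique}
\begin{itemize}
\item[(a)] If $f/\bx\cong f'/\bx$ for a general $(m-1)$-tuple $\bx$, then $f\cong f'$.
\item[(b)] Let $f\otimes h$ and $f'\otimes h'$ be the restrictions to $\widehat X$ of two $(1,q)$-scroll matrices with proportional determinants. Then $f\cong f'$ and $h\cong h'$, or $f\cong h'$ and $h\cong f'$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Use the images of $m+2$ general points as a projective frame. The ratios of the coordinates of $f(y)$ in this frame are cross-ratios for the maps $f/\bx$, where $\bx$ consists of $m-1$ of the frame points.

(b) Insert a general $(q-1)$-tuple $\bx$ into the determinant, viewed as a multilinear form. Up to a scalar, the result is the determinant of the $1$-generic $2\times2$ matrix $(f/\bx)\otimes(h/\bx)$. This quadric has rank $3$ or $4$. The maps $f/\bx$ and $h/\bx$ are the restrictions to $X$ of its two rulings, which coincide in rank $3$.

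So the unordered pairs $\{f/\bx,h/\bx\}$ and $\{f'/\bx,h'/\bx\}$ agree. Equality of cross-ratios is a closed condition, so one of the two matchings holds for all general $\bx$. Now apply (a).
\end{proof}

We can now prove the main theorem. In higher codimension we assemble the matrices of the inner projections, a strategy used in \cite{CK2} for secant varieties of minimal degree.

\begin{Thm}[$K_{e-1,q}$ theorem]\label{main}
For $e\ge3$, conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{A} are equivalent.
\end{Thm}

\begin{proof}
Proposition \ref{pers}(b) gives (a)$\Rightarrow$(b). For (c)$\Rightarrow$(a), case (i) follows from Theorem \ref{CK}(b). In cases (ii) and (iii), let $J\subset I_Y$ be the ideal of minors. The description \eqref{koszul} shows that $K_{e-1,q}(R/J)\subset K_{e-1,q}(Y)$, and the first group is nonzero by Theorem \ref{EN}.

For (b)$\Rightarrow$(c), Propositions \ref{pers}(a) and \ref{three} allow us to assume $c_q(X)=1$ and $e\ge4$. In this proof, $\bz$ denotes a general $(e-3)$-tuple. Apply Proposition \ref{three} to $X_\bz$ and pull back to $X$. We obtain maps $a_\bz,b_\bz$ and a matrix $M_\bz=a_\bz\otimes b_\bz$ vanishing at the points of $\bz$.

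Up to $\cong$, the map $b_\bz$ involves no choices. Neither does $a_\bz$, because the cross-ratios of its projections are quotients of products of values of $\alpha$ in which the scaling of $b_\bz$ cancels. In particular, the cross-ratios of both maps depend rationally and symmetrically on the points of $\bz$.

Fix the first $e-4$ points, and write $a_z,b_z$ for the maps whose last point is $z$. For general $z,w$, formula \eqref{ab} expresses the same persistent equation as the determinant of $a_z\otimes(b_z/w)$ and of $a_w\otimes(b_w/z)$. By Lemma \ref{unique}(b) and irreducibility, one of the following holds for all general choices:
\[
\text{(I)}\quad a_z\cong a_w,\qquad\qquad\text{(II)}\quad a_z\cong b_w/z.
\]

\emph{Case} (I). By symmetry, $a_\bz$ is equivalent to a map $a$ independent of $\bz$. Let $C$ be the space of columns of $q+1$ linear forms whose restriction to $\widehat X$ is $\varphi a$ for some rational function $\varphi$. After row operations, $M_\bz$ gives $q+2$ independent elements of $C$ vanishing at the $e-3$ points of $\bz$.

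Vanishing at a further general point is a nontrivial condition on any nonzero subspace of $C$. Hence $\dim C\ge(q+2)+(e-3)=e+q-1$. Any $e+q-1$ independent elements of $C$ form a matrix of rank one on $X$, and it is $1$-generic as in Step 3 above. This is (ii).

\emph{Case} (II). We have $b_w/z\cong b_{w'}/z$ for general $z,w,w'$. Lemma \ref{unique}(a) gives $b_w\cong b_{w'}$. By symmetry, $b_\bz$ is equivalent to a map $b$ independent of $\bz$, and $a_\bz\cong b/z_{e-3}$. If $e\ge5$, then $a_\bz$ does not depend on $z_1$. By symmetry it depends on none of the $z_i$, and we are in Case (I).

Let $e=4$. After row and column operations, $M_z=\varphi_z\cdot(b/z)\otimes b$ for a rational function $\varphi_z$. By \eqref{ab}, the value $F_{z,w}(y_0,\dots,y_q)$ is a constant multiple of
\[
\Big(\prod_{i=0}^q\varphi_z(y_i)\Big)\,[b(y_0),\dots,b(y_q),b(z)]\,[b(y_0),\dots,b(y_q),b(w)].
\]
Exchanging $z$ and $w$ shows that $\varphi_z/\varphi_w$ is constant, so we may take $\varphi_z=\varphi$ for all general $z$. Thus $\varphi\,\lambda(b)\,b$ is a vector of linear forms whenever the functional $\lambda$ kills $b(z)$ for some general $z$. Such functionals span the dual space. Therefore $\varphi\, b\otimes b$ is a symmetric matrix of linear forms, again $1$-generic. This is (iii).
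\end{proof}

\begin{Coro}\label{betti}
Let $e\ge3$ and $\beta=\binom{e+q-2}{q}$. The possible values of $c_q(X)$ are $0$, $1$, $2$ and $q+2$. The corresponding values of $\beta_{e-1,q}(Y)$ are
\[
0,\qquad\beta,\qquad(e+q)\beta-q\tbinom{e+q-1}{q+1},\qquad(e+q)\beta.
\]
If $c_q(X)=1$, the ideal $J$ of minors in {\rm(ii)} or {\rm(iii)} is unique: it is generated by $W'$.
\end{Coro}

\begin{proof}
By Proposition \ref{pers} and Theorem \ref{CK}(b), only the case $c_q(X)=1$ remains. Applying \eqref{cone} to a nonzero class of $K_{e-1,q}(R/J)$ shows that $W'\subset J_{q+1}$. By \eqref{cone} again, every class of $K_{e-1,q}(Y)$ takes values in $W'$. So the two groups coincide, and they have dimension $\beta$ by Theorem \ref{EN}.

Finally, take $e+q-1$ general points. As $\bz$ runs over their $(e-2)$-subsets, the $F_\bz$ restrict to distinct nonzero monomials on their span. Hence $\dim W'\ge\binom{e+q-1}{q+1}=\dim J_{q+1}$.
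\end{proof}

\begin{Ex}
Both kinds of matrices occur with $q=2$ and $c_2(X)=1$. The degrees below come from the double point formula.
\begin{itemize}
\item[(a)] Let $X=\nu_4(\P^2)\subset\P^{14}$. Then $e=9$ and $\deg Y=75$, whereas the minimal and del Pezzo degrees are $55$ and $65$. Multiplying linear forms by cubics gives a $3\times10$ scroll matrix. Hence $\beta_{8,2}(Y)=36$.
\item[(b)] Let $X\subset\P^9$ be the quadratic Veronese image of a smooth quartic surface in $\P^3$. Then $e=4$ and $\deg Y=60$, whereas the two special degrees are $15$ and $20$. The generic symmetric $4\times4$ matrix is a Veronese matrix of $X$. Hence $\beta_{3,2}(Y)=6$.
\end{itemize}
\end{Ex}

\section{Del Pezzo tangential projections and Bronowski's conjecture}\label{sec:bron}

We now verify the hypothesis of Lemma \ref{glue} without assuming that any cubic equation exists. Let $B$ be a smooth del Pezzo variety of codimension $e\ge2$, and let $\bz$ consist of $e-2$ general points of $B$. Denote by $\Sigma_\bz\subset B$ the locus where two generators of the pencil $W_1(B_\bz)$ have dependent differentials.

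\begin{Lem}\label{sigma}
Let $\dim B\ge2$. Then $\Sigma_\bz$ has codimension at least two in $B$, or is empty. Any given point of $B$ lies outside $\Sigma_\bz$ for general $\bz$.
\end{Lem}

\begin{proof}
Let $B'$ be a smooth curve or surface section of $B$, and let $\bz$ be general on $B'$. Since $B$ is ACM, restriction identifies the quadrics through $B$ with those through $B'$. It therefore identifies the pencils $W_1(B_\bz)$ and $W_1(B'_\bz)$.

The projection of $B'$ is defined outside $\bz$. Its image is a smooth elliptic quartic or a smooth quartic del Pezzo surface, cut out by this pencil. Hence $\Sigma_\bz\cap B'$ is contained in $\{z_1,\dots,z_{e-2}\}$.

For the first assertion, take a general surface section, which meets every divisor of $B$ in positive dimension. For the second, take a general curve section through the given point.
\end{proof}

\begin{Prop}\label{flat}
Let $q=2$ and $e\ge2$. Suppose that $X^x$ is a smooth del Pezzo variety, or a cone over one, for general $x$. Then $S^2(X)$ is del Pezzo.
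\end{Prop}

\begin{proof}
Fix a projective desingularization $\widetilde X$ of $X$. Let $\bz$ be a general $(e-2)$-tuple, and let $\cQ_x$ and $g_{xy}$ refer to $X_\bz$, with $x,y$ varying on $\widetilde X$. We will show that for general $x,x'$ the rational function
\[
\Phi:\widetilde X\dashrightarrow\operatorname{Hom}(\cQ_x,\cQ_{x'}),\qquad\Phi(y)=g_{yx'}\,g_{xy},
\]
has no poles. It does not depend on the vector chosen to represent $y$.

If $\nu$ is the order along a prime divisor, the order of a vector or a form is the least order of its coordinates. Variable points are represented by vectors of order zero.

\emph{Step 1.} We claim that for general $x$ and every prime divisor $E\subset\widetilde X$ in the variable $y$, there is an integer $m$ such that
\begin{equation}\label{order}
\nu\big(Q(y,\cdot)\big)=\nu(Q)+m\qquad\text{for all }Q\in\cQ_x\otimes\CC(X).
\end{equation}
Let $B$ be the smooth base of $X^x$, and let $\rho:\widetilde X\dashrightarrow B$ be the linear projection. Suppose that $\rho(E)\not\subset\Sigma_\bz$. Then the differentials of the pencil are independent at the generic point of $\rho(E)$, and \eqref{order} holds with $m$ the order of the vector $\rho(y)$.

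If $\dim B\ge2$, only finitely many divisors $E$ have an image of codimension at least two. So Lemma \ref{sigma} gives $\rho(E)\not\subset\Sigma_\bz$ for all $E$, since $(x,\bz)$ is general. If $\dim B=1$, we use the smooth quartic curve $B_\bz$ in place of $B$. There the differentials are independent everywhere. This proves the claim.

\emph{Step 2.} Let $\nu$ be the order along a prime divisor of $\widetilde X\times\widetilde X$ that dominates both factors. We claim that $g_{xy}$ preserves $\nu$. Applying Step 1 to the general fibers of the two projections, we get integers $m,m'$ with
\[
\nu(Q(y,\cdot))=\nu(Q)+m,\qquad\nu(Q'(x,\cdot))=\nu(Q')+m'
\]
for rational sections $Q$ of $\cQ_x$ and $Q'$ of $\cQ_y$. By \eqref{g}, it suffices to show that $m=m'$.

Fix a general $w\in\widehat X$. The maps $g_{xw}$ and $g_{yw}$ are regular and invertible at the generic point of the divisor. Since $Q(y,w)=(g_{xw}Q)(x,y)$, we have
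\[
m=\min_{\nu(Q)=0}\nu\big(Q(y,w)\big)=\min_{Q''\in\cQ_w}\nu\big(Q''(x,y)\big).
\]
The last expression is symmetric in $x$ and $y$, so it also equals $m'$.

\emph{Step 3.} Let $E\subset\widetilde X$ be a fixed prime divisor, with order $\nu$. We claim that $\Phi$ has no pole along $E$ for general $x,x'$. Take general points $x_1,x_2,x_3$. On the two-dimensional $\CC(X)$-space $\cQ_y$, consider the functionals
\[
\lambda_{ij}(Q')=Q'(x_i,x_j)=\lambda_{ji}(Q').
\]
The forms $Q'(x_1,\cdot)$ fill a two-dimensional space, and the values at $x_2,x_3$ are coordinates on its reduction along $E$. Hence
\begin{equation}\label{min}
\nu\big(Q'(x_1,\cdot)\big)=\min\{\nu(\lambda_{12}(Q')),\ \nu(\lambda_{13}(Q'))\},
\end{equation}
and similarly for $x_2$ and $x_3$.

In a fixed basis of $\cQ_y$, the determinants $[\lambda_{12},\lambda_{13}]$, $[\lambda_{12},\lambda_{23}]$ and $[\lambda_{13},\lambda_{23}]$ are nonzero. They have the same order, because a permutation of a general triple is general. By Cramer's rule, each $\lambda_{ij}$ is a combination of the other two with coefficients of order zero. So \eqref{min} gives
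\[\nu(Q'(x_1,\cdot))=\nu(Q'(x_2,\cdot))\quad\text{for all }Q'\in\cQ_y.\]

Take $x_1=x$, $x_2=x'$ and $Q'=g_{xy}Q$. This equality becomes $\nu(Q(y,\cdot))=\nu((\Phi Q)(y,\cdot))$. The integer $m$ in \eqref{order} is the same for the general points $x$ and $x'$. Therefore $\nu(\Phi Q)=\nu(Q)$, as claimed.

\emph{Step 4.} In a rational trivialization of the pencils, $g_{xy}$ is regular and invertible outside finitely many prime divisors of $\widetilde X\times\widetilde X$. Each of them dominates both factors, or has the form $\widetilde X\times E$ or $E\times\widetilde X$. By Steps 2 and 3, $\Phi$ has no poles for general $x,x'$. Hence it is constant.

For $Q\in\cQ_x$ and general $y$, repeated use of \eqref{g} gives
\[
(\Phi Q)(y,x)=(g_{xy}Q)(x',x)=Q(y,x')=(g_{xx'}Q)(x,y).
\]
Since $\Phi$ is independent of $y$, we get $(\Phi Q-g_{xx'}Q)(x,\cdot)=0$, and so $\Phi=g_{xx'}$. Lemma \ref{glue}, applied to $X_\bz$, yields $c_2(X)\ge2$. By Theorem \ref{CK}(d), $S^2(X)$ is not of minimal degree. It is therefore del Pezzo by Proposition \ref{pers}(a).
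\end{proof}

\begin{Thm}\label{bron}
Let $q\ge2$ and $e\ge2$. If $X^{(q-1)}$ is a smooth del Pezzo variety or a cone over one, then $S^q(X)$ is del Pezzo. If in addition $X^{(q-1)}$ is smooth and $\tau$ is birational, then $X$ is $q$-identifiable.
\end{Thm}

\begin{proof}
Apply Proposition \ref{flat} to $X^{(q-2)}$, and then apply Theorem \ref{CK}(d) $q-2$ times. This proves the first assertion.

For the second we use a known criterion (\cite[Proposition 14]{CM}; see also \cite[Proposition 2.4]{CO}). If $X$ is not $q$-identifiable, then for general $x_1,\dots,x_q$ the space $T_{x_1}+\dots+T_{x_q}$ is tangent to $X$ along a subvariety of positive dimension through $x_q$. The projection $\tau$ from $T_{x_1}+\dots+T_{x_{q-1}}$ is an isomorphism near $x_q$. So the Gauss map of $X^{(q-1)}$ would have a fiber of positive dimension. This is impossible, since the Gauss map of a smooth nonlinear variety is finite \cite{Z}.
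\end{proof}

We close with the counterexample. Its non-uniqueness comes from regrouping summands, as in \cite[\S2]{MM}.

\begin{Ex}\label{counter}
Let $q\ge2$ and $e\ge2$. Take an elliptic normal curve $C_1\subset\P(U_1)$ of degree $e+2q$ and a rational normal curve $C_2\subset\P(U_2)$ of degree $2q-1$. Let $X\subset\P(U_1\oplus U_2)$ be their join, so that $\widehat X=\widehat C_1\times\widehat C_2$.

The tangent space of $\widehat X$ at $y+w$ is $T_y\oplus T_w$. Thus $\tau$ is induced by the $(q-1)$-tangential projections of the two curves. These map $C_1$ birationally onto an elliptic normal curve of degree $e+2$, and $C_2$ birationally onto a line. Hence $\tau$ is birational onto a cone over an elliptic normal curve, which is a del Pezzo variety of codimension $e$. The hypothesis of the conjecture holds, and $S^q(X)$ is del Pezzo by Theorem \ref{bron}.

However, a general point of $S^q(X)$ can be written as
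\[
\sum_{i=1}^q(y_i+w_i)=\sum_{i=1}^q(y_i+w_{\sigma(i)}),\qquad y_i\in\widehat C_1,\ w_i\in\widehat C_2,
\]
for every permutation $\sigma$. The $2q$ vectors $y_i,w_i$ are independent, so these decompositions give $q!$ distinct secant $(q-1)$-planes. Therefore $X$ is not $q$-identifiable.
\end{Ex}

\begin{thebibliography}{BSSV}

\bibitem[BSSV]{BSSV} G. Blekherman, R. Sinn, G. G. Smith and M. Velasco, \emph{Sums of squares and quadratic persistence on real projective varieties}, J. Eur. Math. Soc. 24 (2022).

\bibitem[BS]{BS} M. Brodmann and P. Schenzel, \emph{Arithmetic properties of projective varieties of almost minimal degree}, J. Algebraic Geom. 16 (2007), 347--400.

\bibitem[CM]{CM} A. Casarotti and M. Mella, \emph{From non-defectivity to identifiability}, J. Eur. Math. Soc. 25 (2023).

\bibitem[CO]{CO} L. Chiantini and G. Ottaviani, \emph{On generic identifiability of 3-tensors of small rank}, SIAM J. Matrix Anal. Appl. 33 (2012).

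\bibitem[CK1]{CK1} J. Choe and S. Kwak, \emph{A matryoshka structure of higher secant varieties and the generalized Bronowski's conjecture}, Adv. Math. 406 (2022); arXiv:2103.02412.

\bibitem[CK2]{CK2} J. Choe and S. Kwak, \emph{Determinantal characterization of higher secant varieties of minimal degree}, arXiv:2207.06851.

\bibitem[CKP]{CKP} J. Choe, S. Kwak and J. Park, \emph{Syzygies of secant varieties of smooth projective curves and gonality sequences}, preprint (2023).

\bibitem[CR]{CR} C. Ciliberto and F. Russo, \emph{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. 200 (2006), 1--50.

\bibitem[Eh]{Eh} S. Ehbauer, \emph{Syzygies of points in projective space and applications}, in: Zero-dimensional schemes (Ravello, 1992), de Gruyter, 1994.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Linear sections of determinantal varieties}, Amer. J. Math. 110 (1988), 541--575.

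\bibitem[G]{G} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem[HJP]{HJP} J. I. Han, J. Jung and E. Park, \emph{On quadratic persistence and Pythagoras numbers of totally real projective varieties}, arXiv:2506.13247.

\bibitem[J]{J} T. J\'ozefiak, \emph{Ideals generated by minors of a symmetric matrix}, Comment. Math. Helv. 53 (1978), 595--607.

\bibitem[KMP]{KMP} Y. Kim, H. Moon and E. Park, \emph{Some remarks on the $\mathcal K_{p,1}$ theorem}, arXiv:2404.03293.

\bibitem[MM]{MM} A. Massarenti and M. Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, arXiv:2210.13524.

\bibitem[NP]{NP} U. Nagel and Y. Pitteloud, \emph{On graded Betti numbers and geometrical properties of projective varieties}, Manuscripta Math. 84 (1994), 291--314.

\bibitem[Z]{Z} F. L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

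\end{thebibliography}

\end{document}
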